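\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{3mm}{3mm}\par\medskip}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tb}{\bar{\vartheta}}

\begin{document}

\title{On the weak Hedetniemi conjecture for the\\ Haemers bound and the projective rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The weak Hedetniemi conjecture for a graph parameter asserts that the parameter is large on $G\times H$ whenever it is large on both $G$ and $H$. Raanes recently refuted it for the chromatic number. It holds for the fractional chromatic number and the Lov\'asz number. We prove it for the fractional Haemers bound $h_\F$ over every field: $h_\F(G\times H)\ge\frac12\min\{h_\F(G),h_\F(H)\}$. For the projective rank $\xi_f$ we prove $1/\xi_f(G\times H)\le 1/\xi_f(G)+1/h_\C(H)$, and the same inequality with the inertia bound in place of $h_\C$. So if the Lov\'asz, Haemers or inertia bound gives $\chi_q\ge t$ for each factor, then $\chi_q(G\times H)\ge t/2$, where $\chi_q$ is the quantum chromatic number. We also show that $\xi_f(G\times H)=\min\{\xi_f(G),\xi_f(H)\}$ for every $G$ when $H$ is a Kneser graph, a circular clique or a perfect graph. The weak conjectures for $\xi_f$ and $\chi_q$ are not settled here for arbitrary factors.
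\end{abstract}

\section{Introduction}

Graphs in this note are finite and simple and have at least one edge, unless stated otherwise. The \emph{product} $G\times H$ is the graph on $V(G)\times V(H)$ in which $(x,y)\sim(x',y')$ exactly when $x\sim x'$ and $y\sim y'$. We write $G\to H$ if there is a homomorphism from $G$ to $H$. The neighbourhood of a vertex $v$ is $N(v)$.

Let $\rho$ be a parameter such that $G\to H$ implies $\rho(G)\le\rho(H)$. The projections give $\rho(G\times H)\le\min\{\rho(G),\rho(H)\}$. We say that $\rho$ satisfies \emph{Hedetniemi's identity} if equality always holds. Following Poljak and R\"odl \cite{PR}, put
$$P_\rho(t)=\inf\{\rho(G\times H):\rho(G),\rho(H)\ge t\}.$$
The \emph{weak Hedetniemi conjecture for $\rho$} says that $P_\rho$ is unbounded.

Hedetniemi \cite{Hed} conjectured the identity for the chromatic number $\chi$. Shitov \cite{Shitov} found counterexamples, and Raanes \cite{Raanes} showed that $P_\chi(t)\le4$ for all $t$. Zeiss disproved the identity for the quantum chromatic number $\chi_q$ \cite{Zeiss1} and for the Shannon OR-capacity $C_{\rm OR}$ \cite{Zeiss2}. He also formulated the weak conjecture for $C_{\rm OR}$, which is open.

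Simonyi \cite{Simonyi} drew attention to the product problem for the points of Zuiddam's asymptotic spectrum of graphs \cite{Zuiddam}. In the colouring convention, the classical points are the fractional chromatic number $\chi_f$, the Lov\'asz number $\tb(G)=\vartheta(\overline G)$, the fractional Haemers bounds $h_\F$, and the projective rank $\xi_f$. For $\chi_f$, Tardif \cite{Tardif} proved $P_{\chi_f}(t)\ge t/4$, and Zhu \cite{Zhu} proved the identity. For $\tb$ the identity is due to Godsil, Roberson, \v{S}\'amal and Severini \cite{GRSS}. For $h_\F$ and $\xi_f$, to our knowledge, even the weak conjecture has been open.

In this note we prove that $P_{h_\F}(t)\ge t/2$ for every field $\F$. This settles the weak conjecture for the fractional Haemers bound, with the right order of growth.

For $\xi_f$ and $\chi_q$ our results fall short of a full solution. We prove the weak conjecture for $\xi_f$ when just one of the factors has large Haemers bound over $\C$ or large inertia bound. We prove the identity for $\xi_f$ when one factor belongs to a class containing all Kneser graphs. In both results the other factor is arbitrary. The closest earlier bound, $\chi_q(G\times H)\ge\min\{\tb(G),\tb(H)\}$ from \cite{GRSS}, needs both factors to have large Lov\'asz number.

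\section{Exponential graph of subspaces}

A \emph{family} on $G$ in $\F^d$, where $d\ge1$, assigns a subspace $f(v)$ of $\F^d$ to each vertex $v$. Put
$$f(N(v))=\sum_{u\sim v}f(u).$$
The family is \emph{independent} if $f(v)\cap f(N(v))=\{0\}$ for every $v$. A family in $\C^d$ is \emph{orthogonal} if $f(u)\perp f(v)$ whenever $u\sim v$. Orthogonal families are independent. Both properties are preserved by passing to subspaces, by direct sums, and by pulling back along homomorphisms.

\begin{definition}
The \emph{fractional Haemers bound} $h_\F(G)$ is the infimum of $d/r$ over all independent families on $G$ in $\F^d$ whose subspaces all have dimension $r\ge1$. The \emph{projective rank} $\xi_f(G)$ is the same infimum over orthogonal families.
\end{definition}

The first parameter is due to Blasiak \cite{Blasiak}. We use the subspace form from \cite{BC}, applied to the complement of $G$. The second is due to Man\v{c}inska and Roberson \cite{MR}. Clearly $h_\C\le\xi_f$. We shall quote the following facts. They are all that we need to know about $\tb$, $\chi_q$ and $C_{\rm OR}$.
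\begin{itemize}
\item $C_{\rm OR}(G)\le h_\F(G)$ for every field $\F$ \cite{Blasiak,BC}.
\item $\tb(G)\le\xi_f(G)\le\chi_q(G)$ and $\xi_f(G)\le\chi_f(G)$ \cite{MR}.
\item $\tb(G\times H)=\min\{\tb(G),\tb(H)\}$ \cite{GRSS}.
\end{itemize}

Exponential graphs were brought into the study of products by El-Zahar and Sauer \cite{ES}. We use a version with subspaces as colours. Let $O_d^H$ be the infinite graph, with loops allowed, whose vertices are all the families on $H$ in $\C^d$, and in which
$$f\sim g\quad\text{if and only if}\quad f(y)\perp g(y')\ \text{ whenever } y\sim y'.$$
For a family $U$ on $G\times H$ and $x\in V(G)$, let $U_x$ be the family on $H$ with $U_x(y)=U(x,y)$. Then $U$ is orthogonal exactly when $x\mapsto U_x$ is a homomorphism from $G$ to $O_d^H$. So an upper bound for $\xi_f(G)$ can be obtained by finding orthogonal families on $O_d^H$.

\begin{definition}
For a family $f$ on $H$ over any field, the \emph{shared part} of $f$ at $y$ is
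$$B_y(f)=f(y)\cap f(N(y)).$$
\end{definition}

\begin{observation}\label{ob-orth}
If $f\sim g$ in $O_d^H$, then $B_y(g)$ is orthogonal to $f(y)+f(N(y))$. In particular, for each $y$, the assignment $f\mapsto B_y(f)$ is an orthogonal family on $O_d^H$.
\end{observation}
\begin{proof}
The space $B_y(g)$ lies in $g(y)$, which is orthogonal to $f(N(y))$. It also lies in $g(N(y))$, which is orthogonal to $f(y)$.
\end{proof}

\begin{observation}\label{ob-rest}
Let $f$ be a family on $H$ over any field. For each $y$, let $A_y$ be a complement of $B_y(f)$ in $f(y)$. Then $y\mapsto A_y$ is an independent family on $H$.
\end{observation}
\begin{proof}
We have $A_y\cap\sum_{y'\sim y}A_{y'}\subseteq A_y\cap f(y)\cap f(N(y))=A_y\cap B_y(f)=\{0\}$.
\end{proof}

Splitting $f(y)$ in this way is a linear analogue of the partition of an independent set of $G\times H$ used by Zhu \cite{Zhu}. The dimensions of the two parts vary from vertex to vertex. To average them we need weights, which take the place of fractional cliques.

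\begin{lemma}\label{lem-sep}
Let $V$ be a finite set. Let $M\subseteq\mathbb R^V$ be non-empty and closed under addition, and assume that no vector of $M$ has all coordinates positive. Then there is a probability distribution $w$ on $V$ with $w\cdot m\le0$ for all $m\in M$.
\end{lemma}
\begin{proof}
Suppose that a convex combination of vectors of $M$ has all coordinates positive. Then so does a combination with positive rational coefficients, and a positive multiple of the latter lies in $M$. This is impossible. Hence the convex hull of $M$ is disjoint from the open positive orthant. So there are $w\ne0$ and $\alpha$ with $w\cdot m\le\alpha\le w\cdot z$ for all $m\in M$ and all $z$ in that orthant. The second inequality forces $w\ge0$ and $\alpha\le0$. Now normalise $w$.
\end{proof}

\section{The fractional Haemers bound}

This section proves the weak conjecture for $h_\F$.

\begin{theorem}\label{thm-haemers}
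For every field $\F$ and all graphs $G$ and $H$,
$$\frac1{h_\F(G\times H)}\le\frac1{h_\F(G)}+\frac1{h_\F(H)}.$$
Consequently $t/2\le P_{h_\F}(t)\le\lceil t\rceil$ for all $t\ge2$.
\end{theorem}

\begin{lemma}\label{lem-hweights}
There is a probability distribution $u$ on $V(H)$ such that, for every $d$ and every independent family $f$ on $H$ in $\F^d$,
$$\sum_yu(y)\dim f(y)\le\frac d{h_\F(H)}.$$
\end{lemma}
\begin{proof}
Let $M$ consist of the vectors $\big(\dim f(y)-d/h_\F(H)\big)_y$, over all $d$ and all independent families $f$ in $\F^d$. Direct sums show that $M$ is closed under addition. If one of these vectors had all coordinates positive, then $r=\min_y\dim f(y)$ would satisfy $d/r<h_\F(H)$. Passing to $r$-dimensional subspaces would then contradict the definition of $h_\F(H)$. So Lemma \ref{lem-sep} applies.
\end{proof}

Together with Observation \ref{ob-rest}, this shows that \emph{every} family $f$ on $H$ in $\F^d$ satisfies
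\begin{equation}\label{eq-rest}
\sum_yu(y)\big(\dim f(y)-\dim B_y(f)\big)\le\frac d{h_\F(H)}.
\end{equation}

\noindent{\bf Proof of Theorem \ref{thm-haemers}.}
Let $U$ be an independent family on $G\times H$ in $\F^d$ whose subspaces have dimension $r$. Let $w$ and $u$ be the distributions given by Lemma \ref{lem-hweights} for $G$ and $H$ respectively.

Fix $y$. For each $x$,
$$\sum_{x'\sim x}B_y(U_{x'})\subseteq\sum_{x'\sim x}\ \sum_{y'\sim y}U(x',y').$$
The space on the right meets $U(x,y)$ only in $0$, and $B_y(U_x)\subseteq U(x,y)$. Hence $x\mapsto B_y(U_x)$ is an independent family on $G$, and
$$\sum_xw(x)\dim B_y(U_x)\le\frac d{h_\F(G)}.$$
Average this over $y$ with the weights $u$. Next apply (\ref{eq-rest}) to $f=U_x$ and average over $x$ with the weights $w$. The sum of the two resulting inequalities is
$$r\le\frac d{h_\F(G)}+\frac d{h_\F(H)}.$$
Divide by $d$ and take the supremum over $U$. The upper bound on $P_{h_\F}(t)$ comes from $G=H=K_{\lceil t\rceil}$, since $h_\F(K_n)=n$.
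\hfill\rule{3mm}{3mm}\par\medskip

In particular,
$$h_\F(G\times H)\ge\tfrac12\min\{C_{\rm OR}(G),C_{\rm OR}(H)\}.$$
So a counterexample to the weak conjecture for $C_{\rm OR}$ cannot be certified just by evaluating a fractional Haemers bound on the product.

\section{The quantum Poljak--R\"odl function}

We turn to orthogonal families. Besides $h_\C$ we use the inertia bound, in the following form.

\begin{definition}
A Hermitian $n\times n$ matrix $A$ \emph{fits} $H$ if there is a map $\pi:\{1,\ldots,n\}\to V(H)$ such that $A_{ij}=0$ unless $\pi(i)\sim\pi(j)$. Let $n^+(A)$ be the number of positive eigenvalues of $A$. The \emph{inertia bound} $\iota(H)$ is the supremum of $n/n^+(A)$ over all non-singular matrices $A$ that fit $H$.
\end{definition}

A matrix that fits $H$ has trace $0$, so $n^+(A)\ge1$ if it is non-singular. A Hermitian matrix has a non-singular principal submatrix with the same numbers $n^+$ and $n^-$ of positive and negative eigenvalues. Thus $\iota(H)$ is at least the bound $1+\max\{n^+/n^-,n^-/n^+\}$ of Wocjan and Elphick \cite{WE}, for every non-zero Hermitian weighting of the edges of $H$. Their inequality $\iota\le\xi_f$ also holds in this form; we recall the reason in the proof below.

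\begin{theorem}\label{thm-proj}
For all graphs $G$ and $H$,
$$\frac1{\xi_f(G\times H)}\le\frac1{\xi_f(G)}+\frac1{\max\{h_\C(H),\iota(H)\}}.$$
\end{theorem}

The weights that we need on $G$ are given by the next lemma. Its first inequality will be used in Section 5. It is the counterpart for subspaces of the inequality in \cite{Zhu} between the weight of an independent set and the weight of its neighbourhood.

\begin{lemma}\label{lem-xweights}
Let $\xi=\xi_f(G)$. There is a probability distribution $w$ on $V(G)$ such that, for every $d$ and every orthogonal family $f$ on $G$ in $\C^d$,
\begin{equation}\label{eq-expand}
(\xi-1)\sum_xw(x)\dim f(x)\le\sum_xw(x)\dim f(N(x)).
\end{equation}
In particular,
\begin{equation}\label{eq-size}
\sum_xw(x)\dim f(x)\le d/\xi.
\end{equation}
\end{lemma}
\begin{proof}
Write $\delta_x=\dim f(x)$ and $\nu_x=\dim f(N(x))$. The vectors $\big((\xi-1)\delta_x-\nu_x\big)_x$ add under direct sums. By Lemma \ref{lem-sep}, it is enough to show that none of them has all coordinates positive.

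Suppose that $(\xi-1)\delta_x-\nu_x\ge\epsilon>0$ for all $x$. Choose an orthogonal family $g$ on $G$ in $\C^{d'}$, with subspaces of dimension $r'$, such that $t=d'/r'$ satisfies
$$\xi\le t<\xi(1+\epsilon/d).$$
Let $Z_x=\big(f(x)+f(N(x))\big)^\perp$. This space has dimension $d-\delta_x-\nu_x$. Define a family in $\C^d\otimes\C^{d'}$ by
$$f'(x)=\big(f(x)\otimes\C^{d'}\big)\oplus\big(Z_x\otimes g(x)\big).$$
If $x\sim x'$, then $f(x)\perp f(x')$, $f(x)\perp Z_{x'}$, $Z_x\perp f(x')$ and $g(x)\perp g(x')$. So $f'$ is orthogonal. For every $x$,
$$\frac{\dim f'(x)}{dd'}=\frac{\delta_x}d+\frac{d-\delta_x-\nu_x}{td}
=\frac1t\left(1+\frac{(t-1)\delta_x-\nu_x}d\right)\ge\frac{1+\epsilon/d}t>\frac1\xi.$$
This contradicts the definition of $\xi$, and proves (\ref{eq-expand}). Since $\delta_x+\nu_x\le d$, inequality (\ref{eq-size}) follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm-proj}.}
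Let $U$ be an orthogonal family on $G\times H$ in $\C^d$ whose subspaces have dimension $r$.

We first treat $h_\C$. By Observation \ref{ob-orth}, $x\mapsto B_y(U_x)$ is an orthogonal family on $G$ for each $y$. Hence (\ref{eq-size}) gives
$$\sum_xw(x)\dim B_y(U_x)\le\frac d{\xi_f(G)}.$$
Averaging this over $y$, and (\ref{eq-rest}) with $f=U_x$ over $x$, as in Section 3, we get
$$\frac rd\le\frac1{\xi_f(G)}+\frac1{h_\C(H)}.$$

Now let $A$ be a non-singular $n\times n$ matrix that fits $H$ through $\pi$, and write $n^+=n^+(A)$. Consider the Hermitian form with matrix $-A\otimes I_d$ on $\C^n\otimes\C^d$. It is positive definite on a subspace $E$ of codimension $n^+d$. We regard $E$ as an inner product space with this form. For a family $f$ on $H$ in $\C^d$, let
$$W(f)=\bigoplus_{i=1}^nf(\pi(i))\subseteq\C^n\otimes\C^d.$$
If $f\sim g$ in $O_d^H$, then $W(f)$ and $W(g)$ are orthogonal with respect to the form. Indeed, for $z\in W(f)$ and $z'\in W(g)$, every term $A_{ij}\langle z_i,z'_j\rangle$ is zero. Thus $f\mapsto W(f)\cap E$ is an orthogonal family on $O_d^H$. If all subspaces of $f$ have dimension $r$, then
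$$\dim\big(W(f)\cap E\big)\ge nr-n^+d.$$
(When $f$ is itself orthogonal, we have $f\sim f$, so $W(f)\cap E=\{0\}$ and $d/r\ge n/n^+$. This is the inequality $\iota(H)\le\xi_f(H)$.)

Apply (\ref{eq-size}) to the orthogonal family $x\mapsto W(U_x)\cap E$ on $G$. As $\dim E\le nd$, we obtain $nr-n^+d\le nd/\xi_f(G)$, that is,
$$\frac rd\le\frac1{\xi_f(G)}+\frac{n^+}n.$$
Taking the infimum over $A$ and the supremum over $U$ completes the proof.
\hfill\rule{3mm}{3mm}\par\medskip

Let
$$b(G)=\max\{\tb(G),\,h_\C(G),\,\iota(G)\}$$
be the best of the three lower bounds for the quantum chromatic number. We have $b(G)\le\xi_f(G)\le\chi_q(G)$.

\begin{corollary}\label{cor-quantum}
For all graphs $G$ and $H$,
$$\chi_q(G\times H)\ge\xi_f(G\times H)\ge\tfrac12\min\{b(G),b(H)\}.$$
Moreover, $\chi_q(G\times H)\ge\frac12\min\{\xi_f(G),C_{\rm OR}(H)\}$.
\end{corollary}
\begin{proof}
If $b(H)$ equals $h_\C(H)$ or $\iota(H)$, apply Theorem \ref{thm-proj} and use $\xi_f(G)\ge b(G)$. If $b(G)$ equals $h_\C(G)$ or $\iota(G)$, exchange the factors. In the remaining case,
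$$\xi_f(G\times H)\ge\tb(G\times H)=\min\{\tb(G),\tb(H)\}=\min\{b(G),b(H)\}.$$
The last assertion follows from Theorem \ref{thm-proj} and $C_{\rm OR}(H)\le h_\C(H)$.
\end{proof}

The two factors in the first inequality need not be certified by the same bound. The results also restrict the shape of a possible quantum analogue of Raanes's examples with large projective rank. Suppose that $\chi_q(G\times H)\le c$ and $\xi_f(G),\xi_f(H)>2c$. Then $h_\C$ and $\iota$ are less than $2c$ on both factors, and $\tb\le c$ on at least one of them.

\section{Equality for Kneser graphs and circular cliques}

The proof of Theorem \ref{thm-proj} uses only the second assertion of Observation \ref{ob-orth}. The first assertion removes the additive loss for a large class of graphs $H$.

For integers $p\ge2q\ge2$, the \emph{circular clique} $K_{p/q}$ has vertex set $\mathbb Z_p$, and the neighbours of $j$ are $j+q,\ldots,j+p-q$. The \emph{circular clique number} of $H$ is
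$$\omega_c(H)=\sup\{p/q:K_{p/q}\to H\}.$$

\begin{theorem}\label{thm-exact}
For all graphs $G$ and $H$,
$$\xi_f(G\times H)\ge\min\{\xi_f(G),\omega_c(H)\}.$$
Hence, if $\omega_c(H)=\chi_f(H)$, then $\xi_f(G\times H)=\min\{\xi_f(G),\xi_f(H)\}$ for every graph $G$.
\end{theorem}

The condition $\omega_c(H)=\chi_f(H)$ holds for perfect graphs and for circular cliques, which include the odd cycles and their complements. It holds for the Kneser graph $K(n,k)$ with $n\ge2k$ as well. Indeed, this graph has fractional chromatic number $n/k$, and $j\mapsto\{j,\ldots,j+k-1\}$ is a homomorphism from $K_{n/k}$ to it.

We need an inequality for arbitrary families on $K_{p/q}$. Submodularity is used in a similar way to bound broadcast rates in \cite{BKL}.

\begin{lemma}\label{lem-circ}
Let $f$ be a family on $K_{p/q}$ whose subspaces have dimension $r$. Put
$$\sigma=\frac1p\sum_j\dim f(N(j)),\qquad\tau=\frac1p\sum_j\dim\big(f(j)+f(N(j))\big).$$
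Then $\left(\frac pq-1\right)(\tau-\sigma)\le\tau-r$.
\end{lemma}
\begin{proof}
For $1\le m\le p$, let
$$\phi(m)=\frac1p\sum_j\dim\big(f(j)+f(j+1)+\cdots+f(j+m-1)\big).$$
Let $2\le m\le p-1$, and set $X=f(j)+\cdots+f(j+m-1)$ and $Y=f(j+1)+\cdots+f(j+m)$. The space $X+Y$ is the sum over $m+1$ consecutive vertices, and $X\cap Y$ contains the sum over $m-1$ consecutive vertices. Averaging $\dim(X+Y)+\dim(X\cap Y)=\dim X+\dim Y$ over $j$ gives
$$\phi(m+1)+\phi(m-1)\le2\phi(m).$$
So $\phi$ is concave.

Put $\ell=p-2q+1$. The set $N(j)$ consists of $\ell$ consecutive vertices, so $\sigma=\phi(\ell)$. The set $\{j\}\cup N(j)$ is contained in $\{j,\ldots,j+p-q\}$, so $\tau\le\phi(\ell+q)$. Also $\phi(1)=r$. Concavity at the points $1\le\ell<\ell+q$ gives
$$(\ell+q-1)\phi(\ell)\ge q\,\phi(1)+(\ell-1)\phi(\ell+q).$$
Hence $(p-q)\sigma\ge qr+(p-2q)\tau$, which rearranges to the required inequality.
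\end{proof}

\noindent{\bf Proof of Theorem \ref{thm-exact}.}
If $K_{p/q}\to H$, then $G\times K_{p/q}\to G\times H$. So for the first assertion we may assume that $H=K_{p/q}$, and show that $\xi_f(G\times H)\ge\min\{\xi,c\}$, where $\xi=\xi_f(G)$ and $c=p/q$.

Let $U$ be an orthogonal family on $G\times K_{p/q}$ in $\C^d$ whose subspaces have dimension $r$. Choose $x$ at random according to the distribution $w$ of Lemma \ref{lem-xweights}, and independently choose $j\in\mathbb Z_p$ uniformly. Put
$$\beta=\mathbb E\dim B_j(U_x),\qquad\sigma=\mathbb E\dim U_x(N(j)),\qquad\tau=\mathbb E\dim\big(U_x(j)+U_x(N(j))\big).$$
Then $0\le\beta\le r$, and the dimension formula gives $\tau-\sigma=r-\beta$. Apply Lemma \ref{lem-circ} to each $U_x$ and average over $x$. This yields
\begin{equation}\label{eq-one}
r+(c-1)(r-\beta)\le\tau.
\end{equation}

For fixed $j$, the family $x\mapsto B_j(U_x)$ is orthogonal. By Observation \ref{ob-orth}, the space $\sum_{x'\sim x}B_j(U_{x'})$ is orthogonal to $U_x(j)+U_x(N(j))$. So its dimension is at most $d-\dim\big(U_x(j)+U_x(N(j))\big)$. Apply (\ref{eq-expand}) to this family and average over $j$. This yields
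\begin{equation}\label{eq-two}
(\xi-1)\beta\le d-\tau.
\end{equation}
Adding (\ref{eq-one}) and (\ref{eq-two}), we get
$$d\ge c(r-\beta)+\xi\beta\ge r\min\{c,\xi\}.$$
This proves the first assertion.

If $\omega_c(H)=\chi_f(H)$, then $\omega_c(H)\ge\xi_f(H)$. So $\xi_f(G\times H)\ge\min\{\xi_f(G),\xi_f(H)\}$, and the projections give the reverse inequality.
\hfill\rule{3mm}{3mm}\par\medskip

We finish by indicating where the method stops. The shared parts of an independent family are all zero, and Haemers \cite{Haemers} gave a graph with $h_\C<\tb\le\xi_f$. So a large projective rank of $H$ does not by itself force the shared parts to be large. The proof of Theorem \ref{thm-proj} gives nothing when both factors have large projective rank but small Haemers and inertia bounds. If one of them also has small Lov\'asz number, the result of \cite{GRSS} does not apply either.

\begin{question}
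Is $P_{\xi_f}$ unbounded? Does the projective rank satisfy Hedetniemi's identity for all graphs?
\end{question}

\end{document}
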